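\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IrrK}{\operatorname{Irr}_{\mathbb K}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
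\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\bO}{\mathbf O}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[Odd multiplicities in permutation characters]{Odd Multiplicities in Permutation Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guralnick and Navarro proved that if $\bO^{2'}(G)=G$, then every nontrivial
transitive permutation character of the finite group $G$ has a nontrivial real
irreducible constituent of odd multiplicity. We obtain the same conclusion for a
transitive permutation group $G$ of even order whenever $\bO^{2'}(G)$ has fewer
than $13$ orbits, a bound which is best possible, and also whenever the
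generalized Fitting subgroup of $G$ has even order. The constituent can be chosen
with values in the field generated by the numbers $\cos(2\pi/q)$, with $q$ an odd
prime power; this field is optimal up to an extension of odd degree. If the degree
is odd and $\bO_{2'}(G)=1$, the constituent can be chosen faithful. The proofs
use the Classification of Finite Simple Groups.
\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Burnside, the only real-valued irreducible character of
a group of odd order is the trivial one. Guralnick and Navarro \cite{GN} carried
this circle of ideas over to permutation characters. Let $H$ be a subgroup of a
finite group $G$, and let $K=\bO^{2'}(G)$ be the subgroup generated by the
$2$-elements of $G$. When does $(1_H)^G$ have a nontrivial real-valued irreducible
constituent of odd multiplicity? By Burnside's theorem, it is necessary that
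$[G:\core_G(H)]$ be even, that is, $K\not\le H$. The main result of \cite{GN},
Theorem B there, says that this is sufficient if $K=G$. More generally, it is
sufficient if $G=KH$ \cite[Theorem 4.3]{GN}.

Some hypothesis is needed, as the following example from \cite{GN} shows. Let
$G=\AGL_1(27)$, and let $H$ consist of the six maps $x\mapsto\pm x+b$ with
$b\in\FF_3$. Then $[G:KH]=13$ and
\begin{equation}\label{example}
(1_H)^G=4\theta+\sum_{\lambda\in\Irr(G/K)}\lambda,
\end{equation}
where $\theta$ is irreducible of degree $26$ and $G/K$ has order $13$.

Our main result weakens the hypothesis of the Guralnick--Navarro theorem in two
ways, and strengthens its conclusion. Throughout the paper,
$$\KK=\QQ\bigl(\cos(2\pi/q)\mid q\text{ is a power of an odd prime}\bigr).$$
A character with values in $\KK$ is both real-valued and $2$-rational. This
condition is stronger than those two together; for instance, $\sqrt{21}\notin\KK$.

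\begin{thmA}
Let $H$ be a subgroup of a finite group $G$ such that $[G:\core_G(H)]$ is even.
Assume that at least one of the following holds.
\begin{enumerate}
\item $[G:\bO^{2'}(G)H]<13$.
\item The generalized Fitting subgroup of $G/\core_G(H)$ has even order.
\end{enumerate}
Then $(1_H)^G$ has a nontrivial irreducible constituent of odd multiplicity whose
values lie in $\KK$.
\end{thmA}

By \eqref{example}, the number $13$ cannot be increased. Condition (ii) places no
restriction on $G/\bO^{2'}(G)$. It holds if $G/\core_G(H)$ has a component, or if
it has no nontrivial normal subgroup of odd order. In particular, for a core-free
subgroup $H$, the hypothesis $\bO^{2'}(G)=G$ of \cite{GN} may be replaced by the
dual hypothesis $\bO_{2'}(G)=1$.

It is noted in \cite{GN} that dihedral groups rule out a version of the theorem for
rational characters. In fact, the dihedral groups of order $2p$ show that any field
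which can replace $\KK$ in Theorem A contains $\cos(2\pi/p)$ for every odd prime $p$.
Every element of $\KK$ has odd degree over the field generated by these numbers, so
$\KK$ is optimal up to an extension of odd degree.

\medskip

When the index is odd, we can also control the kernel of the constituent. Recall
that the layer of a group is the subgroup generated by its components.

\begin{thmB}
Let $G$ be a transitive permutation group of odd degree, with layer $E$. Let $N$
be a normal subgroup of $G$ with $\bZ(E)\le N\le E$. Then the permutation character
has an irreducible constituent $\chi$ of odd multiplicity, with values in $\KK$,
such that $\ker\chi\cap E=N$. In particular, if $\bO_{2'}(G)=1$, then it has a
faithful irreducible constituent of odd multiplicity with values in $\KK$.
\end{thmB}

The difficulty in these results is cancellation. If $G\neq KH$, the restriction of
$(1_H)^G$ to $K$ is a sum of several transitive permutation characters. Each of
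them has nontrivial real constituents of odd multiplicity, but these may cancel
modulo $2$, as they do in \eqref{example}. For abelian normal subgroups, we study
the cancellation by means of binary codes, and this gives the number $13$. For
products of simple groups we show that complete cancellation never occurs. This
rests on the following result, whose proof needs the Classification.

\begin{thmC}
Let $L$ be a finite nonabelian simple group, and let $D$ be a proper subgroup of odd
index. Let $\alpha_1,\dots,\alpha_s\in\Aut(L)$, where $s$ is odd. Then
$\sum_{i=1}^s(1_{D^{\alpha_i}})^L$ has a nontrivial irreducible constituent of odd
multiplicity whose values lie in $\KK$.
\end{thmC}

The idea of testing a permutation character on real elements without fixed points
comes from \cite{GN}, and so do many of the elements that we use. We have to choose
them compatibly with $\KK$ and with all automorphisms. For parabolic subgroups,
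where such elements need not exist, we test against a Deligne--Lusztig character
instead. We quote the main theorem of \cite{GN} only for twelve sporadic groups.

For a Sylow $2$-subgroup $P$, the $2$-rational constituents of odd multiplicity of
$(1_P)^G$ were recently studied by Dolfi, Tiep and Zeng \cite[Theorem C]{DTZ}, who
show that they all have odd degree only if $P$ is normal. Counting the orbits of a
$2$-group of Galois automorphisms, as we do below, is a standard device which is also
used there.

\medskip

One would like to replace (ii) in Theorem A by the assumption that $G/\core_G(H)$ is
not solvable. We have neither a proof nor a counterexample. In Section
\ref{sec:more} we show that this would be the best possible statement of its kind,
and that a proof would have to settle a parity problem in finite geometry.

\section{Simple Groups and Subgroups of Odd Index}\label{sec:simple}

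In this section we prove Theorem C. We begin with some notation and elementary
results. For characters, we use the notation of \cite{Is}.

Let $\Gamma$ be the Galois group over $\KK$ of the field generated by all roots of
unity. It consists of the automorphisms which, for each odd prime $p$, either fix or
invert all roots of unity of $p$-power order. Thus $\Gamma$ is a pro-$2$ group that
contains complex conjugation, and its orbits on $\Irr(G)$ have $2$-power length. Let
$\IrrK(G)$ be the set of irreducible characters fixed by $\Gamma$, that is, with
values in $\KK$. Let $\cV(G)$ be the $\FF_2$-vector space with basis $\IrrK(G)$. For
a generalized character $\theta$ of $G$, put
$$\theta^\flat=\sum_{\chi\in\IrrK(G)}[\theta,\chi]\,\chi\in\cV(G).$$
We call the pair $(G,H)$ \emph{exceptional} if $((1_H)^G)^\flat=1_G$. Theorem A asserts
that certain pairs are not exceptional.

We say that $x\in G$ is a \emph{$\KK$-element} if $\chi(x)\in\KK$ for all
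$\chi\in\Irr(G)$. Rational elements are $\KK$-elements, and so are real elements
whose order is a power of an odd prime. The following is a variant of
\cite[Lemma 4.1]{GN}.

\begin{lem}\label{parity}
Let $\theta$ and $\rho$ be $\Gamma$-invariant generalized characters of $G$.
\begin{enumerate}
\item We have $[\theta,\rho]\equiv\sum_{\chi\in\IrrK(G)}[\theta,\chi][\rho,\chi]\pmod 2$.
In particular, if $\theta^\flat=1_G$, then $[\theta,\rho]\equiv[1_G,\rho]\pmod 2$.
\item If $\theta$ is rational-valued and $\theta^\flat=1_G$, then $\theta(x)$ is odd for
every $\KK$-element $x$. In particular, $[G:H]$ is odd if $(G,H)$ is exceptional.
\end{enumerate}
\end{lem}

\begin{proof}
The numbers $[\theta,\chi]$, $[\rho,\chi]$ and $\chi(x)$ are constant as $\chi$ runs over
a $\Gamma$-orbit, and the nontrivial orbits have even length. This gives (i). In (ii) it
shows that $(\theta(x)-1)/2$ is an algebraic integer.
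\end{proof}

Now let $L$ and $D$ be as in Theorem C. A \emph{witness} for $D$ is a $\KK$-element
$x\in L$ such that $x^\alpha\notin D$ for all $\alpha\in\Aut(L)$. A witness for a
subgroup containing $D$ is a witness for $D$. Note that a real element of odd prime
order $r$ is a witness if $r$ does not divide $|D|$.

\begin{lem}\label{criteria}
The conclusion of Theorem C holds for $L$ and $D$ in each of the following cases.
\begin{enumerate}
\item There is a witness for $D$.
\item $\Out(L)$ is a $2$-group and $(L,D)$ is not exceptional.
\item $L=\bG^F/\bZ(\bG^F)$, where $\bG$ is a simple, simply connected algebraic group with
Steinberg endomorphism $F$, and $Q\le D\le M$ for some proper parabolic subgroup $M$ of
$L$ with unipotent radical $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Theta=\sum_i(1_{D^{\alpha_i}})^L$. Since $[\Theta,1_L]=s$ is odd, we have to show that
$\Theta^\flat\ne1_L$. In case (i), $\Theta$ vanishes on the witness, and Lemma
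\ref{parity}(ii) applies.

In case (ii), write $((1_D)^L)^\flat=1_L+v$ with $v\neq0$. The image of $\sum_i\alpha_i$ in
the local ring $\FF_2\Out(L)$ has augmentation $1$, so it is a unit. Hence
$\Theta^\flat-1_L=\sum_iv^{\alpha_i}\ne0$.

In case (iii), let $\mathbf T$ be an $F$-stable maximal torus that lies in no proper
$F$-stable parabolic subgroup, for instance a Coxeter torus. The Deligne--Lusztig character
$\rho=R_{\mathbf T}^{\bG}(1)$ is a rational-valued generalized character of $L$ with
$[\rho,1_L]=1$. By the Mackey formula \cite[Theorem 11.13]{DM}, its Harish-Chandra
restriction to the Levi factor of any proper parabolic subgroup is zero. So $\rho$ has sum
zero on each coset of $Q$ in $M$, and therefore $[(1_D)^L,\rho]=0$. Automorphisms of $L$
permute the parabolic subgroups, so the same is true for each $D^{\alpha_i}$. Thus
$[\Theta,\rho]=0$, and Lemma \ref{parity}(i) applies.
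\end{proof}

We write $\SL_n^+=\SL_n$ and $\SL_n^-=\operatorname{SU}_n$, and similarly for $\GL_n^\epsilon$,
$\PSL_n^\epsilon$ and $E_6^\epsilon$. The next lemma is well known.

\begin{lem}\label{real}
Let $q$ be odd.
\begin{enumerate}
\item If $\bG$ is simple and simply connected, and its Weyl group contains $-1$, then every
semisimple element of $\bG^F$ is real in $\bG^F$.
\item Transvections are real in $\SL_n^\epsilon(q)$ for $n\ge3$. Regular unipotent elements are
real in $\SO_n(q)$ for $n$ odd.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), the element is real in $\bG$ and has connected centralizer, so the Lang--Steinberg
theorem applies. In (ii), the elements in question form a single conjugacy class.
\end{proof}

If $p$ is an odd prime and $e\ge3$, then by Zsigmondy's theorem there is a prime $r$ modulo
which $p$ has order $e$. We call $r$ a primitive prime divisor of $p^e-1$. Note that $r>e$.

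\begin{proof}[Proof of Theorem C]
Let $M$ be a maximal subgroup of $L$ containing $D$. It has odd index.

\medskip\noindent\emph{Alternating groups.}
Let $L=\Alt_n$ with $n\ge6$; we treat $\Alt_5$ below as $\SL_2(4)$. Here $\Out(L)$ is a
$2$-group. By Lemmas \ref{criteria}(ii) and \ref{parity}(ii), we may assume that $D$ meets every
rational class of $L$. So $D$ contains elements of every cycle type in $L$ that has an even part
or a repeated part. In particular, $D$ contains a $3$-cycle. We show that $D$ is primitive, which
contradicts Jordan's theorem.

Suppose that $n$ is odd. The types $(n-2,1,1)$, $(\frac{n-1}2,\frac{n-1}2,1)$ and $(n-4,2,2)$
force $D$ to be transitive. A proper block containing a fixed point of the $(n-2)$-cycle consists
of fixed points. Its size is odd, so it is a single point.

Suppose that $n$ is even. The types $(n-2,2)$ and $(\frac n2,\frac n2)$ force $D$ to be transitive.
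Arguing as before with the type $(n-3,1,1,1)$, we see that nontrivial blocks have size $3$. Since
$D$ has odd index, it contains a four-group which moves only four points and is transitive on
them. This four-group would stabilize every block of size $3$, which is absurd.

\medskip\noindent\emph{Sporadic groups and the Tits group.}
Here $|\Out(L)|\le2$. If $L$ is a Mathieu group, a Conway group, $HS$, $McL$, $Th$ or the Monster,
then every real-valued irreducible character of $L$ is rational \cite{Atlas}. By
\cite[Theorem B]{GN}, as recalled in the introduction, $(L,D)$ is not exceptional, and Lemma
\ref{criteria}(ii) applies. For the other groups, take $r$ from the following table.
$$\begin{array}{c|cccccccc}
L&J_1&J_2&J_3&J_4&Suz&He&HN&O'N\\ \hline
r&19&7&17&43&13&17&11&19
\end{array}$$
$$\begin{array}{c|ccccccc}
L&Ru&Ly&Fi_{22}&Fi_{23}&Fi_{24}'&B&{}^2F_4(2)'\\ \hline
r&29&37&13&17&29&19&13
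\end{array}$$
The elements of order $r$ are real, and every maximal subgroup of order divisible by $r$ has even
index; see \cite{Atlas} and \cite[Chapter 5]{W}. So these elements are witnesses.

\medskip\noindent\emph{Characteristic $2$.}
Let $L=\bG^F/\bZ(\bG^F)$ be of Lie type in characteristic $2$. A maximal subgroup of odd index is
parabolic \cite{LS}. Since $D$ contains a Sylow $2$-subgroup of $M$, it contains the unipotent
radical of $M$, and Lemma \ref{criteria}(iii) applies.

\medskip

From now on, $L$ is of Lie type over $\FF_q$, where $q=p^f$ is odd, and $L$ is not isomorphic to any
group considered so far. Apart from one case at the end, we shall find a witness for $M$.

\medskip\noindent\emph{The groups $\PSL_2(q)$.}
Here $q\ge11$. Each odd prime power dividing $q^2-1$ is the order of a real element. Let
$q\equiv\delta\pmod4$ with $\delta=\pm1$. By Dickson's list, $M$ is dihedral of order $q-\delta$, or
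$\PSL_2(q_0)$ or $\PGL_2(q_0)$ for a proper subfield, or one of $\Alt_4$,
$\operatorname{Sym}_4$, $\Alt_5$. In the first case use a prime divisor of $(q+\delta)/2$, and in the
second a primitive prime divisor of $p^{2f}-1$. In the last case, the $2$-part of $q^2-1$ is at most
$16$, and there is a witness unless the odd part divides $15$. This leaves $q=11$, where the elements
of order $6$ are witnesses.

\medskip\noindent\emph{The other groups with $-1$ in the Weyl group.}
Let $\bG$ be of type $B_n$, $C_n$, $D_{2k}$, $G_2$, $F_4$, $E_7$ or $E_8$, of rank at least $2$. A Borel
subgroup of $L$ has even order, and an involution in it acts nontrivially on the unipotent radical. So
it inverts an element of order $p$. By Lemma \ref{real}(i), it follows that $L$ has a real element of
order $r$ for every prime $r$ dividing $|L|$. Hence there is a witness unless $|M|$ and $|L|$ have the
same prime divisors. In that case, by \cite[Corollary 5 and Table 10.7]{LPS}, $M$ is the normalizer of
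one of
$$\Omega^-_{2k}(q)<\Omega_{2k+1}(q),\qquad \Omega_{2k-1}(q)<\POm^+_{2k}(q)\qquad(k\text{ even}),$$
$$\Alt_7<\PSp_4(7),\qquad \PSL_2(13)<G_2(3).$$
(We identify $\PSp_4(q)$ with $\Omega_5(q)$; the group $\PSp_4(3)\cong\PSU_4(2)$ was treated above.) The
first two normalizers have index $q^k(q^k-1)/2$ and $q^{k-1}(q^k-1)/2$. All four have even index, a
contradiction.

\medskip

There remain $E_6^\epsilon(q)$, the groups $\POm^\epsilon_{2n}(q)$ with $n\ge3$ odd, and the groups
$\PSL_n^\epsilon(q)$ with $n=3$ or $n\ge5$. Here $\PSL_4^\epsilon(q)$ is regarded as $\POm_6^\epsilon(q)$.
We use the classification of maximal subgroups of odd index by Liebeck and Saxl \cite{LS} and Kantor
\cite{Ka}; see also \cite{Ma} and \cite[Lemma 11]{KMR}. For these groups it says that one of the
following holds.
\begin{enumerate}
\item[(a)] $M$ is the normalizer of a group of the same type over $\FF_{q_0}$, where $q=q_0^c$ and $c$ is
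an odd prime.
\item[(b)] $L$ is classical and $M$ is the stabilizer of a subspace of the natural module $V$. The subspace
is nondegenerate unless $L$ is linear.
\item[(c)] $L$ is classical and $M$ is the stabilizer of a decomposition $V=V_1\oplus\dots\oplus V_t$ with
$t\ge2$ and $\dim V_i=d$ for all $i$. The decomposition is orthogonal unless $L$ is linear.
\item[(d)] $L=\PSU_3(5)$ and $M=M_{10}$.
\item[(e)] $L=E_6^\epsilon(q)$, and $M$ is parabolic with $\epsilon=+$, or is the normalizer of a subgroup
of type $D_5^\epsilon(q)\times(q-\epsilon)$, $D_4(q)\times(q-\epsilon)^2$ or $(q-\epsilon)^6$.
\end{enumerate}
In case (d), an element of order $6$ of $\SL_2(5)<L$ is a witness.

The automorphisms of the classical groups at hand preserve the Jordan forms of unipotent elements on $V$.
An element of order $p$ in a monomial group has a Jordan block of size $p\ge3$. By Lemma \ref{real}(ii), a
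transvection is therefore a witness in case (c) with $d=1$, if $L$ is linear or unitary. If $L$ is
orthogonal, we use instead the image in $\Omega_6^\epsilon(q)\le\Omega^\epsilon_{2n}(q)$ of a transvection
of $\SL_4^\epsilon(q)$, whose Jordan blocks have size at most $2$. So we may assume that $d\ge2$ in (c).

\medskip\noindent\emph{The groups $E_6^\epsilon(q)$.}
Let $r$ be a primitive prime divisor of $p^{12f}-1$. By Lemma \ref{real}(i), the subgroup $F_4(q)$ has a
real element of order $r$. The subgroups in (a) and (e) have order prime to $r$.

\medskip\noindent\emph{Orthogonal groups.}
Let $L=\POm^\epsilon_{2n}(q)$ with $n\ge3$ odd, and let $r$ be a primitive prime divisor of
$p^{(2n-2)f}-1$. The subgroup $\Omega_{2n-1}(q)$ has a real element of order $r$. In case (a), $q_0$ has order
$(2n-2)c>2n$ modulo $r$, so $r\nmid|M|$. In case (c) we have $d\le n<2n-2$ and $t\le n<r$, so again
$r\nmid|M|$. In case (b), $r\nmid|M|$ unless $M$ stabilizes a nondegenerate subspace of dimension $1$ or $2$.

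For this last case, write $V=W_1\perp W_2$, where $\dim W_1=n$ and $W_2$ is a copy of $W_1$ with the form
multiplied by a scalar. This is possible for either $\epsilon$, because $n$ is odd. Let $u\in\SO(W_1)$ be
regular unipotent, inverted by $g\in\SO(W_1)$. Then $(g,g)$ has trivial spinor norm and inverts $(u,u)$. The
element $(u,u)$ has two Jordan blocks of size $n$, so $V$ has no invariant direct summand of dimension $1$ or
$2$. Thus $(u,u)$ is a witness.

\medskip\noindent\emph{Linear and unitary groups.}
Let $L=\PSL_n^\epsilon(q)$ with $n=3$ or $n\ge5$, and put $k=\lfloor n/2\rfloor$. Unless $(n,f)=(3,1)$, let $r$
be a primitive prime divisor of $p^{2kf}-1$; the subgroup $\Sp_{2k}(q)$ of $\SL_n^\epsilon(q)$ provides a real
element of order $r$. Let $u$ be a regular unipotent element of the subgroup $\SO_n(q)$ if $n$ is odd, and of
$\SO_{n-1}(q)$ if $n$ is even. Then $u$ is real, with Jordan type $(n)$ or $(n-1,1)$ respectively.

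In case (a), $|M|$ divides $|\GL_n^\epsilon(q_0)|$, and $q_0$ has order $2kc$ modulo $r$. So $r\nmid|M|$ unless
$\epsilon=-$ and $n=c=3$. In that case, a primitive prime divisor of $p^f-1$ is the order of a real element of
$\SL_2(q)$, and it does not divide $|\GU_3(q_0)|$.

In case (c) we have $n\ge6$, since $d\ge2$. If $t=2$, then a unipotent element of $M$ stabilizes $V_1$ and
$V_2$, so $u$ is a witness. If $t\ge3$, then $d<k$ and $t<r$. So $r$ does not divide
$|\GL_d^\epsilon(q)|^t\,t!$, and hence $r\nmid|M|$.

In case (b) with $\epsilon=-$, the element $u$ is a witness unless $n$ is even and $M$ stabilizes a nondegenerate
$1$-space. But then $[L:M]=q^{n-1}(q^n-1)/(q+1)$ is even. In case (b) with $\epsilon=+$ and $n\ge5$, we have
$r\nmid|M|$ unless $n$ is odd and $M$ stabilizes a $1$-space or a hyperplane.

After applying an automorphism, we are thus left with the case where $L=\PSL_n(q)$, $n$ is odd, and $M$ is the
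stabilizer of a $1$-space. We may assume that $D$ has no witness, and we pass to preimages in $\SL_n(q)$. Write
$M=Q\rtimes J$, where $J\cong\GL_{n-1}(q)$ and $Q$ is elementary abelian of order $p^{2kf}$. We may assume that
$D$ contains a Sylow $2$-subgroup of $J$, and hence contains $z=\operatorname{diag}(1,-1,\dots,-1)$. Now $z$ is
central modulo $Q$, and its centralizer in $M$ is $J$. If $D\cap Q=1$, it follows that $D\le J$, and then $u$ is a
witness. So $D\cap Q\ne1$.

If $(n,f)\ne(3,1)$, then $D$ contains an element of order $r$. This element acts nontrivially on $Q$, and so it acts
irreducibly over $\FF_p$. If $(n,f)=(3,1)$, then $D$ contains a Sylow $2$-subgroup of $\SL_2(p)$, which is
irreducible on $Q$. In both cases $Q\le D$, and Lemma \ref{criteria}(iii) completes the proof.
\end{proof}

\section{Components and Theorem B}

If $E=L_1\times\dots\times L_t$, then a character $\eta_1\times\dots\times\eta_t\in\Irr(E)$ is fixed by $\Gamma$
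if and only if each $\eta_i$ is. So we may identify $\cV(E)$ with $\cV(L_1)\otimes\dots\otimes\cV(L_t)$. A subgroup
of odd index in $E$ need not be a product of subgroups of the factors, but the next lemma shows that this does not
matter for our purposes.

\begin{lem}\label{product}
Let $S$ be a subgroup of odd index in $E=L_1\times\dots\times L_t$, and let $D_i=\bO^{2'}(S\cap L_i)$. Then $D_i$ has
odd index in $L_i$, and
$$((1_S)^E)^\flat=((1_{D_1})^{L_1})^\flat\otimes\dots\otimes((1_{D_t})^{L_t})^\flat.$$
\end{lem}

\begin{proof}
A Sylow $2$-subgroup of $S$ has the form $P_1\times\dots\times P_t$, with $P_i$ a Sylow $2$-subgroup of $L_i$. The
normal closure of $P_i$ in $S$ is $D_i$. Hence $D=D_1\times\dots\times D_t$ equals $\bO^{2'}(S)$. By Burnside's
theorem applied to $S/D$, we can write $(1_D)^S=1_S+\Psi+\overline\Psi$, where $\Psi$ is a character or zero. A
real-valued irreducible character has the same multiplicity in $\Psi^E$ as in $\overline\Psi{}^E$. So
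$((1_S)^E)^\flat=((1_D)^E)^\flat$, and the lemma follows.
\end{proof}

We shall also use the following fact. If $N$ is normal in $G$, then a character of $G/N$ has the same multiplicity in
$(1_{HN})^G$ as in $(1_H)^G$. In particular,
\begin{equation}\label{quotient}
\text{if $(G,H)$ is exceptional, then so is $(G/N,HN/N)$.}
\end{equation}

\begin{proof}[Proof of Theorem B]
Let $X$ be the set on which $G$ acts. Suppose that a component of $G$ stabilizes every $\bZ(E)$-orbit. On each orbit it
centralizes a transitive abelian group, so it induces an abelian group. Being perfect, it acts trivially on $X$, which
is absurd. We may therefore replace $X$ by the set of $\bZ(E)$-orbits, and $G$, $E$, $N$ by their quotients modulo
$\bZ(E)$. The action may no longer be faithful. But $|X|$ is still odd, $E$ is a direct product of nonabelian simple
groups, and each of these acts nontrivially.

Write $E=E_1\times\dots\times E_n$, where the $E_j$ are minimal normal in $G$. For $x\in X$ and a simple factor $L$ of
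$E$, let $D_L(x)=\bO^{2'}(L_x)$, where $L_x$ is the stabilizer of $x$ in $L$. Put
$$v_j(x)=\bigotimes_{L\le E_j}\bigl((1_{D_L(x)})^L\bigr)^\flat\in\cV(E_j).$$
Let $\pi$ be the permutation character of $G$ on $X$. The $E$-orbits have odd length, so Lemma \ref{product} gives
\begin{equation}\label{restriction}
(\pi_E)^\flat=\sum_x v_1(x)\otimes\dots\otimes v_n(x),
\end{equation}
where $x$ runs over representatives of the $E$-orbits. The number of terms is odd.

Let $\varepsilon_j$ be the linear form on $\cV(E_j)$ which gives the coefficient of the trivial character. Then
$\varepsilon_j(v_j(x))=1$ for all $x$. We claim that there is also a linear form $\varphi_j$ on $\cV(E_j)$ such that
$$\varphi_j(1_{E_j})=0\qquad\text{and}\qquad\varphi_j(v_j(x))=1\quad\text{for all }x\in X.$$

Fix $x_0\in X$. Since $E_j$ is normal and acts nontrivially, some simple factor $L$ of $E_j$ moves $x_0$. Then
$D=D_L(x_0)$ is a proper subgroup of odd index in $L$. Consider the vectors $((1_{D^\alpha})^L)^\flat$ for
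$\alpha\in\Aut(L)$. A sum of an odd number of them is different from $1_L$ by Theorem C, and a sum of an even number of
them does not involve $1_L$. Hence there is a linear form on $\cV(L)$ which vanishes on all these vectors and takes the
value $1$ on $1_L$. Transport this form to each simple factor of $E_j$ by any isomorphism, and let $\psi_j$ be the tensor
product of the resulting forms. Then $\psi_j(1_{E_j})=1$. If $x=x_0g$ with $g\in G$, then $D_{L^g}(x)=D^g$, and so
$\psi_j(v_j(x))=0$. Thus $\varphi_j=\varepsilon_j+\psi_j$ proves the claim.

The subgroup $N$ is a product of some of the $E_j$. Let $\Phi$ be the linear form on $\cV(E)$ whose $j$th tensor factor is
$\varepsilon_j$ if $E_j\le N$, and $\varphi_j$ otherwise. By \eqref{restriction}, $\Phi((\pi_E)^\flat)=1$. So there is
$\eta\in\IrrK(E)$ such that $[\pi_E,\eta]$ is odd and $\Phi(\eta)\ne0$. The last condition implies that $\eta$ is trivial
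on $E_j$ exactly when $E_j\le N$. Now $\eta^G$ is $\Gamma$-invariant and $[\pi,\eta^G]$ is odd. By Lemma \ref{parity}(i),
some $\chi\in\IrrK(G)$ over $\eta$ has odd multiplicity in $\pi$. Since $\ker\chi\cap E$ is the core of $\ker\eta$ in $G$,
it equals $N$.

For the last assertion, return to the original group $G$. As the degree is odd, $\bO_2(G)=1$. If also $\bO_{2'}(G)=1$, then
$\bZ(E)=1$ and $E$ has trivial centralizer in $G$. Taking $N=1$, we get $[\ker\chi,E]=1$, and so $\chi$ is faithful.
\end{proof}

\section{Proof of Theorem A}

We first deal with condition (ii), which is needed for condition (i).

\begin{proof}[Proof of Theorem A under condition {\rm(ii)}]
We may assume that $\core_G(H)=1$, and by Lemma \ref{parity}(ii) that $[G:H]$ is odd. Then $\bO_2(G)=1$, so the Fitting
subgroup has odd order. Hence the layer $E$ of $G$ is nontrivial, and we apply Theorem B with $N=\bZ(E)$.
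\end{proof}

For condition (i) we need two lemmas on coverings by subspaces. By a \emph{point} we mean a $1$-dimensional subspace. We
identify the subsets of a finite set $\Omega$ with the vectors of $\FF_2^\Omega$, and we give this space its standard bilinear
form. We also use two standard facts about cyclic codes \cite{MS}.
\begin{itemize}
\item The ternary cyclic code of length $11$ defined by a primitive $11$th root of unity is the Golay code, and it has minimum
distance $5$.
\item The binary even weight code of length $7$ has just two proper nonzero cyclic subcodes. In each of them, the seven nonzero
words are the complements of the lines of a Fano plane, and the cyclic shift permutes them transitively.
\end{itemize}

\begin{lem}\label{homogeneous}
Let $m\in\{3,5,7,9,11\}$, and let $\ell$ be the prime dividing $m$. Let $R$ be an $\ell$-group which acts transitively on a set
$\Omega$ of size $m$, and linearly on a finite vector space $U$ over $\FF_p$, with $p$ odd. Let $(A_\omega)_{\omega\in\Omega}$ be
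nonzero subspaces of $U$ with $A_{\omega g}=A_\omega g$ for $g\in R$. Then some point of $U$ lies in $A_\omega$ for an odd number of
$\omega$.
\end{lem}

\begin{proof}
Suppose not, and let $c=\dim A_\omega$. Counting the pairs $(\omega,\langle y\rangle)$ with $\langle y\rangle$ a point of
$A_\omega$, we see that $m(p^c-1)/(p-1)$ is even. So $c$ is even.

Let $\xi$ be a linear form on $U$, and count only the pairs with $\xi(y)\ne0$. Again their number is even. Each $\omega$ with
$\xi(A_\omega)\ne0$ contributes the odd number $p^{c-1}$. Since $m$ is odd, $\xi$ vanishes on some $A_\omega$. So the dual of $U$ is
a union of $m$ subspaces of codimension $c$, which forces $m>p^c$. Therefore $m=11$, $p=3$ and $c=2$.

Let $g\in R$ act on $\Omega$ as an $11$-cycle. Then $g^{11}$ stabilizes each $A_\omega$, and it acts trivially there because
$11\nmid|\GL_2(3)|$. Fix $A=A_\omega$. A point of $A$ fixed by $g$ would lie in all eleven subspaces, so there is none. Hence the
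number of $\omega'$ for which $A_{\omega'}$ contains a given point of $A$ is the number of points of $A$ in its
$\langle g\rangle$-orbit. It follows that the four points of $A$ fall into two pairs of $\langle g\rangle$-conjugate points.

We may write these pairs as $\langle y\rangle,\langle yg^i\rangle$ and $\langle y+yg^i\rangle,\langle y-yg^i\rangle$. Then
$y\,h(g)=0$ for a polynomial of the form
$$h(T)=1+T^i\pm T^j(1-T^i)\in\FF_3[T].$$
Since $yg^{11}=y\ne yg$, the polynomial $h$ vanishes at a primitive $11$th root of unity. But $h(1)\ne0$. So $h$ gives a nonzero word
of weight at most $4$ in the Golay code, a contradiction.
\end{proof}

\begin{lem}\label{code}
Let $(A_\omega)_{\omega\in\Omega}$ be a finite family of subspaces of a finite vector space $U$. Suppose that the set
$\Omega_y=\{\omega\mid y\in A_\omega\}$ has even size for all nonzero $y\in U$. If the span $\cC\le\FF_2^\Omega$ of these sets is
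nonzero and nondegenerate, then $\dim\cC\ge4$.
\end{lem}

\begin{proof}
The form on $\cC$ is alternating, so we need only exclude $\dim\cC=2$. In that case, the incidence matrix of the nonzero vectors $y$
(rows) and the subspaces $A_\omega$ (columns) has rank $2$. So the family contains either two or three distinct nonzero subspaces.

If there are three, their columns have sum zero. Then each of the three lies in the union of the other two, and hence in one of them.
This is impossible for one of largest dimension.

So there are two, and their columns are independent. The sum of all the columns is zero, so each of the two subspaces occurs for an even
number of $\omega$. Thus $\cC$ is spanned by two disjoint sets of even size, and it is totally isotropic, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A under condition {\rm(i)}]
Let $(G,H)$ be a counterexample with $|G|$ minimal, and put $K=\bO^{2'}(G)$. Thus $(G,H)$ is exceptional, $K\not\le H$, and $m=[G:KH]$ is
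odd and at most $11$. By \eqref{quotient} and minimality, $K\le HN$ for every nontrivial normal subgroup $N$. In particular, $G$ acts
faithfully on the set $X$ of cosets of $H$. Let $\pi=(1_H)^G$.

Let $V\le K$ be a minimal normal subgroup of $G$. By the part of the theorem already proved, the generalized Fitting subgroup of $G$ has odd
order. So $V$ is an elementary abelian $p$-group with $p$ odd. Since $KH=VH$, the groups $K$ and $V$ have the same orbits on $X$. Let $\Omega$
be the set of these $m$ orbits.

We write $U=\Irr(V)$ additively. For $\omega\in\Omega$, let $Y_\omega\le U$ consist of the characters which are trivial on the kernel of $V$ on
$\omega$. These subspaces are $K$-invariant, they are permuted by $G$ in the same way as the orbits, and they span $U$ because $V$ is faithful.
For $y\in U$, put $\Omega_y=\{\omega\mid y\in Y_\omega\}$. Then
$$|\Omega_y|=[\pi_V,y]=[\pi,y^G].$$
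If $y\ne0$ is $G$-conjugate to $-y$, then the induced character $y^G$ is $\Gamma$-invariant and does not contain $1_G$. By Lemma
\ref{parity}(i), $|\Omega_y|$ is then even.

If $K$ centralized $V$, it would induce on each orbit the same group as $V$, which has odd order. Since $K$ is generated by $2$-elements, it
would act trivially on $X$. So a Sylow $2$-subgroup $P$ of $K$ acts nontrivially on $V$. Let $Z\neq1$ be the subgroup generated by the central
involutions of $P/\mathbf C_P(V)$. Write $U=\bigoplus_{\mu\in\Irr(Z)}U_\mu$, where the $U_\mu$ are the eigenspaces of $Z$. Each $Y_\omega$ is the
sum of its intersections with the $U_\mu$. So if the $y_i$ lie in distinct eigenspaces, then $\Omega_{y_1+\dots+y_s}=\bigcap_i\Omega_{y_i}$. We
conclude the following.

\begin{itemize}
\item[$(*)$] Let $\mu_1,\dots,\mu_s\in\Irr(Z)$ be distinct, with $s\ge1$, and suppose that some $z\in Z$ has $\mu_i(z)=-1$ for all $i$. If
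$0\ne y_i\in U_{\mu_i}$, then $|\Omega_{y_1}\cap\dots\cap\Omega_{y_s}|$ is even.
\end{itemize}
If $s\le2$ and the $\mu_i$ are nontrivial, then such an element $z$ always exists.

Choose $\lambda\ne1_Z$ with $U_\lambda\ne0$, and put $A_\omega=Y_\omega\cap U_\lambda$. These subspaces span $U_\lambda$. By $(*)$, each point of
$U_\lambda$ lies in $A_\omega$ for an even number of $\omega$. Hence $m\ne1$, and so $m$ is a power of a prime $\ell$. By the Frattini argument,
$\mathbf N_G(P)$ is transitive on $\Omega$, and therefore so is a Sylow $\ell$-subgroup $R$ of $\mathbf N_G(P)$. The group $R$ acts on $Z$ and
permutes the spaces $U_\mu$ accordingly. By Lemma \ref{homogeneous}, $R$ does not fix $\lambda$.

For $\mu$ in the $R$-orbit of $\lambda$, let $\cC_\mu\le\FF_2^\Omega$ be the span of the sets $\Omega_y$ with $0\ne y\in U_\mu$. There are at least
three such $\mu$. The spaces $\cC_\mu$ are nonzero and are permuted transitively by $R$. By $(*)$, they consist of vectors of even weight and are
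pairwise orthogonal. Let $\cC$ be their sum. If $\cC$ is nondegenerate, then each $\cC_\mu$ is nondegenerate and the sum is direct. Lemma \ref{code}
then gives
$$m-1\ge\dim\cC\ge3\cdot4,$$
which is false. So $\cC\cap\cC^\perp$ is a nonzero, totally isotropic, $R$-invariant subspace.

Suppose that $m\ne7$. The group induced by $R$ on $\Omega$ has a regular abelian subgroup $B$. (For $m=9$, take a central element of order $3$
together with an element which permutes its three orbits cyclically.) Identify $\FF_2^\Omega$ with $\FF_2B$, and let $a\mapsto\bar a$ be the
automorphism of $\FF_2B$ induced by inversion in $B$. Then $\cC\cap\cC^\perp$ is an ideal, and $a\bar a=0$ for all $a$ in it. For $m=3,5,9,11$ there
is an integer $e>0$ with $2^e\equiv-1\pmod m$, so that $\bar a=a^{2^e}$. Since $\FF_2B$ is a product of fields, it follows that $a=0$, a contradiction.

Finally, suppose that $m=7$. A group is not a union of two proper subgroups, so some $g\in R$ moves $\lambda$ and acts on $\Omega$ as a $7$-cycle. The
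even weight code of length $7$ is nondegenerate, so $\cC$ is one of its two proper nonzero cyclic subcodes. Choose $0\ne y\in U_\lambda$ with
$\Omega_y\ne\emptyset$. The sets $\Omega_{yg^i}$, for $0\le i\le6$, are then the complements of the seven lines of a Fano plane.

The seven characters $\lambda^{g^i}$ are distinct, and each takes the value $-1$ on half of $Z$. So at least four of them take the value $-1$ at a common
element. Among the corresponding lines there are three which are not concurrent. Their complements meet in exactly one point. This contradicts $(*)$, and
the proof is complete.
\end{proof}

\section{More on Nonsolvable Groups}\label{sec:more}

In this last section we discuss a question which Theorem A does not answer.

\begin{que}\label{question}
Does the permutation character of every nonsolvable transitive group have a nontrivial real-valued irreducible constituent of odd multiplicity?
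\end{que}

By Theorem A and \eqref{quotient}, the answer is yes if the group has a component, or if it induces a group with a component on the set of orbits of some
normal subgroup.

No solvable subgroup can force the conclusion. Indeed, a transitive permutation character fails to have such a constituent exactly when it has the form
$1+\Psi+\overline\Psi$, with $\Psi$ a character or zero. By transitivity of induction, this property passes to wreath products in their imprimitive action.
It holds for regular groups of odd prime order, and for the group of even order in \eqref{example}. Every finite solvable group embeds in an iterated wreath
product of groups of prime order, and so it embeds in a transitive group with this property.

In the other direction, a positive answer to Question \ref{question} would exclude the following configuration.

\begin{pro}\label{design}
Let $U$ be a finite vector space over $\FF_p$, with $p\ge5$. Let $A\le\GL(U)$ have odd order, and let $Y$ be a nonzero subspace of $U$. Suppose that every
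subspace of $U$ of dimension $1$ or $2$ lies in $Ya$ for an even number of $a\in A$. Then Question \ref{question} has a negative answer.
\end{pro}

\begin{proof}
Let $S=\SL_2(p)$, and let $V$ be the $\FF_p[A\times S]$-module with $\Irr(V)=U\otimes\FF_p^2$. Let $W\le V$ be the subgroup with
$\Irr(V/W)=Y\otimes\FF_p^2$. Put $G=V\rtimes(A\times S)$, $K=VS$, $H=WS$ and $\pi=(1_H)^G$. Since $S$ acts nontrivially on $V/W$, the group $G/\core_G(H)$ is
not solvable.

For $y\in\Irr(V)$, extend $y$ to $VS_y$ trivially on the stabilizer $S_y$, and induce to obtain $\eta_y\in\Irr(K)$. We have
$\pi_K=\sum_{a\in A}(1_{W^aS})^K$. Here $(1_{W^aS})^K$ is the sum of the $\eta_y$, where $y$ runs over representatives of the $S$-orbits on
$Ya\otimes\FF_p^2$. A nonzero tensor $y=u_1\otimes e_1+u_2\otimes e_2$, with $e_1,e_2$ the standard basis, lies in $Ya\otimes\FF_p^2$ if and only if
$\langle u_1,u_2\rangle\le Ya$. So every nontrivial constituent of $\pi_K$ has even multiplicity.

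Let $1_G\ne\chi\in\Irr(G)$ be real-valued, and let $\eta\in\Irr(K)$ lie under $\chi$. As $G/K$ has odd order, $\eta\ne1_K$ and $[\chi_K,\eta]$ is odd.
Moreover, $\eta$ is real-valued and $\chi$ is the only real-valued irreducible character over it \cite[Lemma 4.2]{GN}. The other characters over $\eta$ occur
in complex conjugate pairs, and so $[\pi,\chi]\equiv[\pi_K,\eta]\equiv0\pmod2$.
\end{proof}

If the condition is imposed only on subspaces of dimension $1$, such configurations exist. One can take $U=\FF_{27}$, $|A|=13$ and $\dim Y=2$; with $\{\pm1\}$
in place of $S$, this gives \eqref{example}. We do not know whether any exist with the condition imposed in dimension $2$ as well. Hawtin and Lansdown
\cite{HL} have shown that there are no nontrivial block-transitive subspace $2$-designs, but their theorem concerns incidence numbers which are constant, and
not merely constant modulo $2$.

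\begin{thebibliography}{KMR}

\bibitem[Atl]{Atlas}
J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson,
\emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem[DM]{DM}
F. Digne and J. Michel, \emph{Representations of Finite Groups of Lie Type},
London Math. Soc. Student Texts 21, Cambridge University Press, 1991.

\bibitem[DTZ]{DTZ}
S. Dolfi, P. H. Tiep and Y. Zeng, Degrees of $p$-rational characters and normality of
Sylow $p$-subgroups, arXiv:2607.01706.

\bibitem[GN]{GN}
R. Guralnick and G. Navarro, Real constituents of permutation characters,
\emph{J. Algebra} \textbf{607} (2022); arXiv:2007.03026. (Numbering follows the arXiv version.)

\bibitem[HL]{HL}
D. R. Hawtin and J. Lansdown, The non-existence of block-transitive subspace designs,
arXiv:2102.05142.

\bibitem[Is]{Is}
I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, New York, 1976.

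\bibitem[Ka]{Ka}
W. M. Kantor, Primitive permutation groups of odd degree, and an application to finite
projective planes, \emph{J. Algebra} \textbf{106} (1987), 15--45.

\bibitem[KMR]{KMR}
A. S. Kondrat'ev, N. V. Maslova and D. O. Revin, Finite simple exceptional groups of Lie type
in which all the subgroups of odd index are pronormal, arXiv:1910.02524.

\bibitem[LPS]{LPS}
M. W. Liebeck, C. E. Praeger and J. Saxl, Transitive subgroups of primitive permutation
groups, \emph{J. Algebra} \textbf{234} (2000), 291--361.

\bibitem[LS]{LS}
M. W. Liebeck and J. Saxl, The primitive permutation groups of odd degree,
\emph{J. London Math. Soc.} (2) \textbf{31} (1985), 250--264.

\bibitem[MS]{MS}
F. J. MacWilliams and N. J. A. Sloane, \emph{The Theory of Error-Correcting Codes},
North-Holland, Amsterdam, 1977.

\bibitem[Ma]{Ma}
N. V. Maslova, Classification of maximal subgroups of odd index in finite simple classical
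groups: addendum, arXiv:1710.01563.

\bibitem[W]{W}
R. A. Wilson, \emph{The Finite Simple Groups}, Graduate Texts in Mathematics 251, Springer,
London, 2009.

\end{thebibliography}

\end{document}
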